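\documentclass[aps,prb,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Zero-Weight Paths Percolate Strictly Inside the Ferromagnetic Phase of the Two-Dimensional Random-Bond Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was recently proposed that the square-lattice $\pm J$ Ising model cannot be ferromagnetic once its dual lattice is spanned by a path with equally many $+J$ and $-J$ bonds. The onset of this ``zero-weight percolation'', so far studied numerically, would then bound the critical density of antiferromagnetic bonds from above. We prove that it is a strict lower bound. We first show that zero-weight percolation has a sharp threshold $p_z$, common to unrestricted paths, paths through a central window, and loops. Forbidding paths to touch themselves gives a strictly larger threshold $p_s$. We then find $p_1>p_s$ such that the model is ordered for all $p<p_1$. At zero and low temperature the domain-wall tension is positive and a local block spin has long-range order. On the Nishimori line the averaged spin-spin correlation stays bounded away from zero. The proof uses gauge symmetry to show that long domain walls require paths whose weight is negative in proportion to their length.
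\end{abstract}

\maketitle

\section{Introduction}

Percolation often gives a geometrical account of magnetic order. When couplings of both signs are present, a natural object is a path on the dual lattice together with its \emph{weight}, the sum of the couplings it crosses. Melchert and Hartmann introduced the percolation of negative-weight paths and loops~\cite{MH}. Manouchehri and Shtengel recently considered paths of weight exactly zero~\cite{MS}.

Both problems are motivated by the $\pm J$ random-bond Ising model (RBIM), in which a fraction $p$ of the bonds is antiferromagnetic. Gauge symmetry excludes ferromagnetism at all temperatures beyond the Nishimori point $p_N$~\cite{N81}. The boundary below that point was argued to be vertical~\cite{N86,Kitatani}, whereas simulations place the zero-temperature transition $p_c^0$ slightly below $p_N$ (Table~\ref{tab}). Pei has proved that both shapes occur among mean-field models, and that reentrance occurs on a decorated lattice~\cite{Pei}. Those results do not cover the square lattice.

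Reference~\cite{MS} estimates that zero-weight paths percolate at $p=0.1000(2)$. It argues, by pairing disorder realizations, that they then cancel the averaged spin correlation at every temperature, and it takes this as support for a vertical boundary. It leaves open why the estimate lies below the accepted $p_c^0$, and whether the zero-weight and negative-weight transitions coincide.

The proofs of order in this model that we know of use Peierls-type estimates at small $p$~\cite{ARS,HM,Dennis}. They rely on long paths of nonpositive weight being rare, so they cannot test this proposal.

In this work we prove that zero-weight percolation has a sharp threshold $p_z$, that its self-avoiding version has a sharp threshold $p_s$, and that
\begin{equation}
p_z<p_s<p_1\le\min\{p_c^0,\,p_N\}
\label{eq:main}
\end{equation}
for a value $p_1$ defined below. Here $p_c^0$ is defined by the loss of domain-wall tension, and $p_N$ by the loss of long-range spin correlations on the Nishimori line. Zero-weight percolation therefore coexists with ferromagnetic order.

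\begin{table}[t]
\caption{Published numerical estimates, and what is proved here about the corresponding exact thresholds.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Transition & Estimate & This work\\
\hline
Zero weight, unrestricted~\cite{MS} & $0.0991(3)$ & $=p_z$\\
Zero weight, window~\cite{MS} & $0.1000(2)$ & $=p_z$\\
Path weight turns negative~\cite{MH} & $0.0869(2)$ & $\ge p_s$\\
Negative loops span~\cite{MH} & $0.1028(3)$ & $\ge p_s$\\
RBIM, $T=0$~\cite{Wang,AH} & $0.103(1)$ & $>p_s$\\
RBIM, Nishimori point~\cite{HPP} & $0.1094(2)$ & $>p_s$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Model and Geometrical Mapping}
\label{sec:model}

\subsection{The Random-Bond Ising Model}

Let $\mathcal H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j$ on an $L\times L$ lattice. The couplings are independent, equal to $-1$ with probability $p\in(0,\frac12]$ and to $+1$ otherwise. We write $P$ for their law, $[\,\cdot\,]$ for the disorder average, and $\langle\cdot\rangle_\beta$ for the thermal average at $\beta=1/T$. Zero temperature means $\beta\to\infty$ at fixed $L$. The Nishimori line is $\beta_p=\frac12\ln\frac{1-p}{p}$. Throughout, $L$ is large, and $C,c$ are positive constants that may depend on $p$ but not on $L$ or $T$.

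We treat both geometries of Ref.~\cite{MS}: the \emph{open square}, and the \emph{cylinder}, which is periodic horizontally. The dual graph $G$ has a vertex in each plaquette and an edge across each bond. An edge crossing an open boundary ends in a vertex of degree one, called an \emph{exit}. An edge set $\Gamma$ has weight $w(\Gamma)=\sum_{e\in\Gamma}J_e$, and its \emph{sources} are the plaquettes at which it has odd degree. Edge sets are added modulo two. We write $J^\Gamma$ for $J$ with the signs on $\Gamma$ reversed, and $a\leftrightarrow b$ if $\Gamma$ connects $a$ to $b$.

A \emph{cut} is the set of domain walls of a spin configuration. A configuration with cut $\Gamma$ has energy $2w(\Gamma)-\sum_eJ_e$. A \emph{sector} $\A$ consists of all sums of one fixed edge set and a cut. Its members share the same sources. Define
\begin{align}
Z_\A&=\sum_{\Gamma\in\A}e^{-2\beta w(\Gamma)},\nonumber\\
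\PP_\A(J,\Gamma)&=P(J)\,e^{-2\beta w(\Gamma)}/Z_\A .
\end{align}
For the sector of cuts, $\PP_\A$ is the joint law of the disorder and the domain walls.

Given $(J,\Gamma)$, put $u=J^\Gamma$ and $u(\pi)=\sum_{e\in\pi}u_e$. Then
\begin{equation}
w(\Gamma+\pi)=w(\Gamma)+u(\pi).
\label{eq:u}
\end{equation}
A gauge transformation maps $(J,\Gamma)$ to $(J^D,\Gamma+D)$ for some cut $D$. It lowers every weight $w(\Gamma)$ by the same amount $w(D)$. Hence it preserves the Gibbs factor $e^{-2\beta w(\Gamma)}/Z_\A$ and all ratios $Z_{\A'}/Z_\A$.

The rest of this section defines the thresholds. Section~\ref{sec:results} states and proves the results, and Sec.~\ref{sec:disc} discusses them. Two path constructions are left to the appendices.

\subsection{Path Weights and Percolation Criterion}

As in Ref.~\cite{MS}, a \emph{path} may revisit a vertex but not an edge. It is \emph{self-avoiding} if it revisits no vertex. It \emph{spans} if it joins a bottom exit to a top exit. The window criterion also requires it to meet the middle half of the central row.

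Let $Y_n$ be the least weight of an $n$-step path from the origin of $\mathbb Z^2$, and set
\begin{equation}
\mu_z(p)=\liminf_{n\to\infty}\,[Y_n]/n .
\end{equation}
Define $\mu_s$ in the same way with self-avoiding paths. These are versions of the greedy lattice path constant~\cite{GK}. A transition at the sign change of such a constant is known for lattice animals~\cite{DGK}. We write $\mu$ in statements that hold for both classes of paths.

Let $p<p'$. One passes from density $p'$ to $p$ by keeping each negative bond with probability $p/p'$. One passes from $p$ to $p'$ by keeping each positive bond with probability $(1-p')/(1-p)$. Following an optimal path through each operation shows that
\begin{equation}
\frac{1-\mu(p)}{p}\ \text{ and }\ \frac{1+\mu(p)}{1-p}\ \text{ are nonincreasing.}
\label{eq:mono}
\end{equation}
Thus $\mu$ is continuous, and strictly decreasing wherever $\mu>-1$.

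There are at most $4\cdot3^{n-1}$ paths of length $n$ from the origin. By Chernoff's bound, each has weight at most $\eta n$ with probability at most $(2\sqrt{p(1-p)}\,e^{\beta_p\eta})^n$. Taking $\eta>0$ small gives $\mu(0.028)>0$. A walk that steps up or right, taking a negative edge whenever one is available, gives $\mu\le2(1-p)^2-1$, so $\mu(0.3)<0$. Hence $\mu_z$ and $\mu_s$ have unique zeros $p_z$ and $p_s$, with
\begin{equation}
0.028<p_z\le p_s<0.3 .
\end{equation}

We need one concentration inequality. Fix a finite nonempty family of $m$-step paths, and let $X$ be the largest number of negative edges on a member. This is a configuration function in the sense of Ref.~\cite{BLM}, which gives $P(X\ge[X]+t)\le\exp\{-t^2/(2[X]+2t/3)\}$. Since $0\le X\le m$, the least weight $Y=m-2X$ satisfies
\begin{equation}
P(Y\le[Y]-t)\le e^{-t^2/12m},\qquad t\ge0 .
\label{eq:conc}
\end{equation}

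\begin{lemma}
\label{lem:tail}
Fix $\epsilon>0$. On $\mathbb Z^2$, on $G$, or on a large torus, the probability that some $n$-step path from a given vertex has weight at most $(\mu-\epsilon)n$ is at most $Ce^{-cn}$. The constants and the required size $L$ depend on $\epsilon$.
\end{lemma}

\begin{proof}
Fix a large $m$ with $[Y_m]\ge(\mu-\epsilon/3)m$. Take $L>2m+1$, so that balls of radius $m$ embed in $\mathbb Z^2$. Cut the path into $k=\lfloor n/m\rfloor$ pieces of length $m$ and a remainder. For large $n$, the weights $w_i$ of the pieces obey $\sum_i([Y_m]-w_i)\ge\epsilon km/3$.

There are at most $(2m+1)^{3k}$ choices of the starting points and weights. For each choice, the events ``an $m$-step path from the $i$th point has weight at most $w_i$'' are increasing in the set of negative edges, and they occur on disjoint edge sets. The van den Berg--Kesten inequality~\cite{BK85} bounds the probability of such a disjoint occurrence by the product of the probabilities. By Eq.~(\ref{eq:conc}) and convexity, this product is at most $e^{-\epsilon^2km/108}$. For large $m$ it outweighs the number of choices.
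\end{proof}

\section{Results}
\label{sec:results}

\subsection{Percolation probability}

\begin{theorem}
\label{thm:sharp}
(a) For $p<p_z$, a spanning path of weight $\le0$ exists with probability at most $Ce^{-cL}$.

(b) For $p_z<p\le\frac12$ there is a width $W=W(p)$ such that, with probability at least $1-Ce^{-cL}$, every vertical strip of $W$ columns contains a zero-weight spanning path.

(c) On the infinite lattice, the number of zero-weight loops around a given spin is almost surely finite in case (a) and infinite in case (b).

The same holds for self-avoiding paths and loops, with $p_s$ in place of $p_z$.
\end{theorem}

A path in a central strip meets the window, so the two spanning criteria have the same threshold. Above it, zero-weight paths separate horizontally distant spins with probability tending to one, as conjectured in Ref.~\cite{MS}. The proof uses the following lemma, established in Appendix~\ref{app:strip}.

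\begin{lemma}
\label{lem:strip}
Suppose $\mu(p)<0$ and $p\le\frac12$. There is an integer $h$ such that the following holds with probability at least $1-Ce^{-cr}$. For every integer $t\equiv r\pmod2$ with $|t|\le cr$, a path of the given class with weight $t$ joins $(0,0)$ to $(r,0)$ inside $[0,r]\times[-h,h]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Below threshold, use Lemma~\ref{lem:tail} with $\epsilon=\mu/2$. Summing over bottom exits and lengths $n\ge L$ gives (a). A loop of length $n$ around a spin lies within distance $n$ of it, so the Borel--Cantelli lemma gives the first half of (c).

Above threshold, take $W=2h+3$. Apply Lemma~\ref{lem:strip} along the axis of a strip, from the first row of plaquettes to the next-to-last. Join both ends to exits by fixed edges, with one sideways step in the last row if this is needed to make the total length even. Choose $t$ to cancel the weight of the added edges. A union bound over strips gives (b).

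For loops, take a square of side $2r$ around the spin. Apply the lemma to each side, leaving out $h+1$ edges at both ends. The four rectangles are disjoint, and the omitted edges have bounded, even total weight, which one side can cancel. By Borel--Cantelli this succeeds for all large $r$.
\end{proof}

\subsection{Effect of self-avoidance}
\label{sec:blocks}

Both strict inequalities in Eq.~(\ref{eq:main}) come from changing the disorder locally along an optimal path. This device is due to van den Berg and Kesten in first-passage percolation~\cite{BK93}. Lee proved a related strict inequality between greedy paths and animals~\cite{Lee}.

Divide the rows and the columns of plaquettes into intervals of $20$ to $39$. This partitions the plaquettes into rectangular \emph{blocks}. The edges of a block are those with both ends in it, and there are fewer than $3000$. Its \emph{rim} is its boundary cycle, and its other vertices and edges are \emph{inner}. A path \emph{uses} a block if it contains one of its edges. Any assignment of couplings to a block has probability at least
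\begin{equation}
\rho=p^{3000}.
\end{equation}

We need two facts. First, a self-avoiding path of length $n\ge10$ that uses $M$ blocks satisfies
\begin{equation}
M\le n\le10^4M .
\label{eq:count}
\end{equation}
Indeed, a vertex of the path that is neither an endpoint nor a block corner has at most one edge leaving its block, so it lies in a used block. At most four corners can be visited in succession. Hence $n+1\le5(39^2M+2)$.

Second, let $F$ be a set of edges of a block with even degree at every inner vertex. Then $F$ has a \emph{filling} $\bar F$: a set of edges of the block that contains the set $I$ of all inner edges and has the same degree parities as $F$. To obtain it, note that the odd vertices of $F+I$ lie on the rim and are even in number. Join them in consecutive pairs along the rim, and add these rim edges to $I$.

\begin{theorem}
\label{thm:strict}
$p_z<p_s$.
\end{theorem}

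\begin{proof}
Set $p=p_s$ and tile $\mathbb Z^2$ by $20\times20$ blocks. Call a block negative if all its edges are. Among the lightest $n$-step self-avoiding paths from the origin, let $\gamma$ maximize the number $N$ of negative blocks used, with ties broken by a fixed rule.

Suppose $\gamma$ uses a block $B$ that is not negative, and make $B$ negative. The old path becomes no heavier and gains a negative block. Paths that do not use $B$ are unaffected. So the new optimal path uses $B$. Conditioning on the couplings outside $B$ gives
\[
P(\gamma\text{ uses }B,\ B\text{ negative})\ge\rho\,P(\gamma\text{ uses }B).
\]
By Eq.~(\ref{eq:count}), $[N]\ge10^{-4}\rho n$.

In each used negative block that contains no endpoint of $\gamma$, replace the edges of $\gamma$ by a filling. This replaces at most $399$ negative edges by between $684$ and $760$ of them. A filling is connected, since $I$ is connected and touches every rim edge. It also contains both ends of each stretch of $\gamma$ through the block, since these have odd degree. The new edge set is therefore connected and has the same two odd vertices as $\gamma$. By Euler's theorem it is a path from the origin. Its length lies between $n$ and $761n$, and its weight is at most $w(\gamma)-N+2$.

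Since $\mu_s(p_s)=0$, the mean weight of this path is at most $-cn$ for infinitely many $n$. If $\mu_z(p_s)\ge0$, Lemma~\ref{lem:tail} would bound that mean below by $-761\epsilon n-o(1)$ for every $\epsilon>0$. Hence $\mu_z(p_s)<0$.
\end{proof}

\subsection{Order beyond the percolation threshold}

Define
\begin{align}
\delta(p)&=p^{3000}/40000,\qquad p_1=p_s\,\{1+\delta(p_s)\},\nonumber\\
\tau(p)&=\max\{\delta(p),\,\mu_s(p)/2\}.
\end{align}
Note that $\tau$ is bounded away from zero on $(0,p_1)$. By Eq.~(\ref{eq:mono}), $\mu_s(p)\ge1-p/p_s$ for $p\ge p_s$. Therefore
\begin{equation}
\mu_s(p)>-\delta(p)\qquad\text{for }0<p<p_1 .
\label{eq:cond}
\end{equation}

Our low-temperature order parameter is a spin with the small droplets around it erased. For a site $x$ farther than $R+2$ from the boundary, let
\begin{equation}
\phi_x=(-1)^{k_x}S_x .
\end{equation}
Here $k_x$ counts the connected components of the domain walls that lie within distance $R$ of $x$, in the maximum norm, and enclose $x$. A component encloses $x$ if a ray from $x$ crosses it an odd number of times. Thus $\phi_x$ is a local function of the spins, is odd under spin reversal, and does not depend on the disorder.

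\begin{theorem}
\label{thm:order}
Let $0<p<p_1$ and $0\le T\le\tau(p)/2$.

(a) On the cylinder, let $\Delta F$ be the free energy with antiperiodic boundary conditions minus that with periodic ones. Then $\Delta F\ge\tau L$ with probability at least $1-Ce^{-cL}$.

On the open square the following hold.

(b) Two dual vertices at distance $r$ are connected by domain walls with averaged probability at most $Ce^{-cr}$.

(c) $[\langle\phi_x\phi_y\rangle_\beta]\ge1-Ce^{-cR}$ for all $R$ and all $x,y$ farther than $R+2$ from the boundary.

(d) On the Nishimori line, $[\langle S_xS_y\rangle_{\beta_p}]\ge c$ for all $x,y$ farther than $C$ from the boundary.
\end{theorem}

Parts (a) and (d) complete Eq.~(\ref{eq:main}). All constants below are independent of $\beta$, so the case $T=0$ follows by taking the limit. The central estimate says that a long wall is unlikely to be present unless removing it gains free energy in proportion to the distance it covers.

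\begin{proposition}
\label{prop}
Let $0<p<p_1$ and $2/\tau\le\beta<\infty$. Let $a,b$ be vertices of $G$ at graph distance $r$. Let $\A$ be a sector with at most two sources, and $\A'$ a sector containing $\Gamma+\pi$ for every $\Gamma\in\A$ and every path $\pi$ from $a$ to $b$. Then
\begin{equation}
\PP_\A\big(a\leftrightarrow b,\ Z_{\A'}\le e^{\beta\tau r}Z_\A\big)\le Ce^{-cr}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $r\ge10^5$. Write $\PP,\EE$ for probability and expectation under $\PP_\A$, and $\mathcal G$ for the gauge-invariant event $Z_{\A'}\le e^{\beta\tau r}Z_\A$.

\emph{Step 1: a Peierls bound.} For $n\ge r$, let $U_n$ be the event that $\mathcal G$ holds and some $n$-step self-avoiding path $\pi$ from $a$ to $b$ has $u(\pi)\le-\tau n$. Fix $J\in\mathcal G$ and $\pi$. The map $\Gamma\mapsto\Gamma+\pi$ is injective. By Eq.~(\ref{eq:u}), the Gibbs probability that $u(\pi)\le-\tau n$ is therefore at most
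\[
e^{-2\beta\tau n}Z_{\A'}/Z_\A\le e^{-\beta\tau n}\le e^{-2n}.
\]
Summing over paths gives
\begin{equation}
\PP(U_n)\le(4e^{-2})^n .
\label{eq:U}
\end{equation}

Suppose first that $\tau=\mu_s/2$. A self-avoiding path $\pi\subset\Gamma$ from $a$ to $b$ has $u(\pi)=-w(\pi)$. So either $w(\pi)\le\mu_s|\pi|/2$ or $u(\pi)\le-\tau|\pi|$, and Lemma~\ref{lem:tail} and Eq.~(\ref{eq:U}) finish the proof. From now on $\tau=\delta=\rho/40000$.

\emph{Step 2: a cheapest path uses many full blocks.} Call a block exceptional if it contains $a$, $b$ or a source. There are at most four such blocks. Call any other block \emph{full} if $\Gamma$ contains all its inner edges. Give cost $0$ to every edge of a full block, including rim edges outside $\Gamma$. Give cost $1$ to the remaining edges of $\Gamma$, and infinite cost to all others.

Let $\Ev$ be the event that $\mathcal G$ holds and $a,b$ are joined at finite cost. It suffices to bound $\PP(\Ev)$. On $\Ev$, choose a cheapest self-avoiding path $\gamma$ from $a$ to $b$ by a fixed rule. Suppose it uses $M$ blocks, of which $N$ are full. Off $\Ev$, set $M=N=0$.

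We claim that, for each nonexceptional block $B$,
\begin{equation}
\PP(\Ev,\,\gamma\text{ uses }B,\,B\text{ full})\ge\rho\,\PP(\Ev,\,\gamma\text{ uses }B).
\label{eq:fill}
\end{equation}
Partition the pairs $(J,\Gamma)$ into orbits under gauge transformations at the spins enclosed by $B$. The members of an orbit have the same Gibbs factor, the same couplings outside $B$, and distinct couplings in $B$. Each member therefore has conditional probability at least $\rho$. It is enough to show that an orbit meeting the right-hand event also meets the left-hand one.

Take a member of the right-hand event in which $B$ is not full. Replace the part $F$ of $\Gamma$ in $B$ by a filling $\bar F$. The set $F+\bar F$ is an even subgraph of a rectangle, hence a sum of its unit squares. So the replacement is a gauge transformation within the orbit. It preserves $\mathcal G$ and makes the old path strictly cheaper. Paths that do not use $B$ keep their costs. The new cheapest path must therefore use $B$, which proves Eq.~(\ref{eq:fill}).

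On $\Ev$ we have $M\ge10$ by Eq.~(\ref{eq:count}), so at least $M/2$ used blocks are nonexceptional. Summing Eq.~(\ref{eq:fill}) gives $\EE N\ge\frac\rho2\EE M$. Let $\Ev'=\Ev\cap\{N\ge\rho M/4\}$. Since $N\le\frac\rho4M+M\mathbf 1_{\Ev'}$, we obtain
\begin{equation}
\PP(\Ev)\le\EE M\le\frac4\rho\,\EE\big(M\mathbf 1_{\Ev'}\big).
\label{eq:reduce}
\end{equation}

\emph{Step 3: each full block yields a gain.} The vertices of $\gamma$ in a full block are consecutive. Otherwise $\gamma$ would leave along an edge of cost $1$ and return, and a shortcut through the block would be cheaper. Thus $\gamma$ crosses each used full block once, between distinct rim vertices.

By Lemma~\ref{lem:route} in Appendix~\ref{app:route}, these two vertices are joined within the block by self-avoiding paths $\xi,\xi'$ with at most two rim edges each and $u(\xi')\le u(\xi)-6$. All inner edges lie in $\Gamma$, where $J_e=-u_e$. Hence $w(\xi)\le-u(\xi)+4$, and $w(\xi)+u(\xi')\le-2$.

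Form $\pi$ from $\gamma$ by substituting $\xi$ in every used full block, and form $\pi'$ by substituting $\xi'$. Both are self-avoiding paths from $a$ to $b$ that use $M$ blocks. Outside full blocks they coincide and lie in $\Gamma$. Therefore
\begin{equation}
w(\pi)+u(\pi')\le-2N .
\label{eq:gain}
\end{equation}

On $\Ev'$, one of these two terms is at most $-\rho M/4$. By Eq.~(\ref{eq:count}), either $w(\pi)\le-\delta|\pi|$ or $u(\pi')\le-\delta|\pi'|$, and both lengths are at least $M$. Let $V_n$ be the event that some $n$-step self-avoiding path from $a$ has weight at most $-\delta n$. We have shown that
\[
\EE\big(M\mathbf 1_{\Ev'}\big)\le\sum_{n\ge r}n\,\{P(V_n)+\PP(U_n)\}.
\]
By Eq.~(\ref{eq:cond}), Lemma~\ref{lem:tail} applies with $\epsilon=\mu_s+\delta$ and gives $P(V_n)\le Ce^{-cn}$. Equations~(\ref{eq:U}) and (\ref{eq:reduce}) complete the proof.
\end{proof}

\subsection{Domain-wall observables}

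\begin{proof}[Proof of Theorem~\ref{thm:order}(a)]
On the cylinder, the edge sets without sources form two sectors. Those with an even number of bottom exits are the cuts, and form the periodic sector. Those with an odd number form the antiperiodic sector. Thus $\Delta F=T\ln(Z_{\rm P}/Z_{\rm AP})$.

Each component of a sourceless set contains an even number of exits. An antiperiodic set therefore connects some bottom exit $a$ to some top exit $b$, at distance at least $L$. Adding any path from $a$ to $b$ gives a periodic set. By Proposition~\ref{prop},
\begin{align*}
P(\Delta F\le\tau L)&\le\sum_{a,b}\PP_{\rm AP}\big(a\leftrightarrow b,\ Z_{\rm P}\le e^{\beta\tau L}Z_{\rm AP}\big)\\
&\le CL^2e^{-cL}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(b)]
On the open square a sector is determined by its source set $A$, and we write $Z_A$ and $\PP_A$. We first show that for $|A|\le2$ and $s>0$,
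\begin{equation}
P\big(Z_A>e^{4\beta s}Z_\emptyset\big)\le Ce^{-cs}.
\label{eq:sources}
\end{equation}
Take $a\in A$. Call $b$ a partner of $a$ if it is an exit or the other element of $A$. We claim that, except with probability $Ce^{-cs}$, some partner satisfies
\[
Z_A\le e^{2\beta s}Z_{A\setminus\{a,b\}} .
\]

If a partner lies within distance $s$, this always holds. Adding a shortest path to it is a bijection between the two sectors that changes weights by at most $s$. Suppose instead that all partners are farther away. Failure implies $Z_{A\setminus\{a,b\}}\le Z_A$ for every partner $b$. Every edge set with sources $A$ connects $a$ to a partner, so the failure probability is at most
\[
\sum_b\PP_A\big(a\leftrightarrow b,\ Z_{A\setminus\{a,b\}}\le Z_A\big)\le\sum_{r>s}Cr^2e^{-cr},
\]
by Proposition~\ref{prop}. This proves the claim, and at most two applications of it give Eq.~(\ref{eq:sources}).

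Now let $a,b$ be any two vertices at distance $r$, and let $A$ consist of those among them that are plaquettes. Taking $s=\tau r/4$ gives $Z_A\le e^{\beta\tau r}Z_\emptyset$ except with probability $Ce^{-cr}$. Proposition~\ref{prop}, applied to the sector of cuts, then gives $\PP_\emptyset(a\leftrightarrow b)\le Ce^{-cr}$.
\end{proof}

\subsection{Spin correlations}

\begin{proof}[Proof of Theorem~\ref{thm:order}(c)]
Use the maximum norm. Call a component of the domain walls \emph{bad} if it has diameter $d\ge R$ and comes within distance $2d$ of $x$ or $y$. By part (b), a bad component exists with probability at most $\sum_{d\ge R}Cd^4e^{-cd}$.

Suppose there is none. Since $L\ge2R$, every component $K$ then has diameter less than $L/2$. It has no sources, so it is the cut of a spin configuration $S^K$. The sites outside the bounding rectangle of $K$ are connected without crossing $K$, and we normalize $S^K=1$ there. Up to a global sign, $S=\prod_KS^K$.

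If $S^K_x=-1$, then $x$ lies in the bounding rectangle of $K$. Since $K$ is not bad, it lies within distance $R$ of $x$. The components with $S_x^K=-1$ are thus exactly those counted by $k_x$, and likewise for $y$. Hence $\phi_x\phi_y=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(d)]
Nishimori's identity~\cite{N81} states that for any product $\sigma$ of spins,
\begin{equation}
[\langle\sigma\rangle_\beta]=[\langle\sigma\rangle_\beta\langle\sigma\rangle_{\beta_p}].
\label{eq:nish}
\end{equation}
Take $\beta=2/\tau$ and fix $R$ so that $[\langle\phi_x\phi_y\rangle_\beta]\ge\frac12$. Write $S_e=S_iS_j$ for $e=\langle ij\rangle$. Then $\phi_x\phi_y$ equals $S_xS_y$ times a $\pm1$-valued function of at most $k$ variables $S_e$, where $k$ depends only on $R$. This function is a sum of at most $2^k$ monomials with coefficients of modulus at most one. By Eq.~(\ref{eq:nish}), some set $F$ of at most $k$ bonds satisfies
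\begin{equation}
\Big[\Big|\Big\langle S_xS_y\prod_{e\in F}S_e\Big\rangle_{\beta_p}\Big|\Big]\ge2^{-k-1}.
\label{eq:monomial}
\end{equation}

Substitute $S_e=J_e(\cosh2\beta_p-e^{-2\beta_pJ_eS_e})/\sinh2\beta_p$. The thermal average becomes a combination, with bounded coefficients, of the terms
\[
\Big\langle S_xS_y\prod_{e\in D}e^{-2\beta_pJ_eS_e}\Big\rangle_{J}=\frac{\mathcal Z(J^D)}{\mathcal Z(J)}\,\langle S_xS_y\rangle_{J^D},
\]
where $D\subset F$, $\mathcal Z$ is the spin partition function, and all averages are at $\beta_p$. Both $\mathcal Z(J^D)/\mathcal Z(J)$ and $P(J)/P(J^D)$ are at most $e^{2\beta_pk}$. The left side of Eq.~(\ref{eq:monomial}) is therefore at most $C[|\langle S_xS_y\rangle_{\beta_p}|]$. Using Eq.~(\ref{eq:nish}) once more,
\[
[\langle S_xS_y\rangle_{\beta_p}]=[\langle S_xS_y\rangle_{\beta_p}^2]\ge[|\langle S_xS_y\rangle_{\beta_p}|]^2\ge c.\qedhere
\]
\end{proof}

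\section{Discussion and Conclusion}
\label{sec:disc}

For $p_z<p<p_1$, two bulk spins in distant columns are separated by a zero-weight spanning path with probability tending to one. Yet their averaged correlation on the Nishimori line stays positive. At low temperature the same is true of $\phi_x\phi_y$, which is also odd under reversing the spins on one side of a path that separates the two neighborhoods. This disproves the incompatibility proposed in Ref.~\cite{MS}. Since $p_s<p_1$, requiring self-avoidance does not restore it.

The pairing argument of Ref.~\cite{MS} is correct for one \emph{fixed} separating path $\gamma$. On the event $w(\gamma)=0$, the map $J\mapsto J^\gamma$ preserves probabilities and reverses $\langle S_xS_y\rangle$. Summing over paths gives
\begin{equation}
[\,\mathcal N\,\langle S_xS_y\rangle\,]=0,
\end{equation}
where $\mathcal N$ is the number of separating zero-weight paths. The proposed conclusion needs the indicator of $\mathcal N\ge1$ in place of $\mathcal N$. Selecting one path in each sample does not give this. Reversing one path changes the weights of those that share edges with it, so the resulting map need not be one-to-one.

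Equation~(\ref{eq:gain}) shows why zero weight is not enough. Gauge transformations insert detours into a wall without changing its Gibbs probability. Long walls in a low-energy state then require paths whose weight is negative in proportion to their length, and such paths appear at the required rate only strictly beyond $p_s$. Melchert and Hartmann observed numerically that weight is proportional to length at their transition~\cite{MH}.

Their paths and loops are self-avoiding, so by Lemma~\ref{lem:tail} they cannot span with negative weight below $p_s$. By Theorem~\ref{thm:strict}, the zero-weight and negative-weight transitions are therefore distinct. Reference~\cite{MH} also reports that the weight of its spanning path becomes negative at $p=0.0869(2)$. If that extrapolation is right, Theorem~\ref{thm:sharp} places $p_z$ below it, and the estimates of Ref.~\cite{MS} are too high. A search that misses some paths would err in this direction, but we have checked neither computation.

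Several questions remain. Our lower bound on the gap above $p_s$ is extremely small and is not an estimate of its size. Off the Nishimori line we prove order through the tension and the block spin, not through $[\langle S_xS_y\rangle]$ itself. We obtain no critical exponents. Finally, we do not decide whether the phase boundary is vertical. Whatever its shape, both its zero-temperature end and the Nishimori point lie strictly beyond the onset of zero-weight percolation.

\appendix

\section{Construction of Zero-Weight Paths}
\label{app:strip}

We prove Lemma~\ref{lem:strip}. All paths belong to the class under consideration, and $\mu=-4\epsilon<0$.

\subsection{Bridges of Negative Mean Weight}

A \emph{bridge} is a path whose horizontal coordinate stays weakly between those of its endpoints. Following Hammersley and Welsh~\cite{HW}, any $n$-step path splits into at most $5\sqrt n$ bridges. Cut it at a leftmost point. Follow either part away from that point, cutting at its last rightmost point, then at the last leftmost point of the remainder, and so on. From the second piece onward the widths are positive and strictly decreasing. Their sum is at most $n$, so each part has at most $\sqrt{2n}+1$ pieces.

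For infinitely many $n$ we have $[Y_n]\le-3\epsilon n$. Since $Y_n\ge-n$, this gives $P(Y_n\le-2\epsilon n)\ge\epsilon$. On that event, split an optimal path into bridges. Those shorter than $\epsilon\sqrt n/5$ contain at most $\epsilon n$ edges in total. So some bridge has length $m\ge\epsilon\sqrt n/5$ and weight at most $-\epsilon m$.

There are at most $(2n+1)^5$ choices for its length and endpoints. For one choice, the least weight $Y$ in the family $\mathcal F$ of all such bridges satisfies
\[
P(Y\le-\epsilon m)\ge\epsilon\,(2n+1)^{-5}.
\]
If $[Y]\ge-\epsilon m/2$, Eq.~(\ref{eq:conc}) bounds this probability by $e^{-\epsilon^2m/48}$, which is impossible for large $n$. We can thus fix $m$ and $\mathcal F$ with $[Y]<-2$. After translation and reversal, these bridges run from $(0,0)$ to $(v_1,v_2)$ with $v_1\ge0$.

\subsection{Adjustment of the Weight}

A \emph{route} consists of a bridge from $\mathcal F$, one step to the right, a bridge from the mirror image of $\mathcal F$ in the horizontal axis, and three steps to the right. It has length $2m+4$, ends at $(\ell,0)$ with $\ell=2v_1+4$, and stays within distance $h=2m$ of the axis. The middle one of its last three steps may be replaced by a detour around the unit square above it. If that square has four positive edges, the detour adds exactly $2$ to the weight.

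The lightest route has negative mean weight, because $2[Y]+4<0$. The heaviest has positive mean weight. Indeed, it is the lightest route for $-J$, whose density of negative bonds is $1-p\ge p$.

Place $\lfloor r/\ell\rfloor$ routes end to end and continue straight to $(r,0)$. Distinct bridges and detours occupy disjoint sets of columns. Every choice therefore gives a path of the required class, and different routes depend on independent couplings.

By Hoeffding's inequality, three things hold with probability at least $1-Ce^{-cr}$. Choosing all routes lightest gives weight at most $-cr$. Choosing all heaviest gives weight at least $cr$. At least $2m+4$ detour squares have four positive edges.

Switch the routes from lightest to heaviest one at a time. Each switch changes the weight by at most $4m+8$. So for $|t|\le cr$, some intermediate path has weight in $[t-4m-8,\,t]$. This weight has the parity of $r$. If $t$ does too, at most $2m+4$ detours raise it to exactly $t$.\hfill$\square$

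\section{Rerouting Inside a Block}
\label{app:route}

\begin{lemma}
\label{lem:route}
Let $z\ne z'$ be rim vertices of a block whose edges carry arbitrary signs $u_e$. There are self-avoiding paths $\xi,\xi'$ from $z$ to $z'$ in the block, each with at most two rim edges, such that $u(\xi')\le u(\xi)-6$.
\end{lemma}

\begin{proof}
In a grid with three columns and two rows of vertices, four self-avoiding paths join the two bottom corners. Two avoid the middle vertical edge $e$ and two contain it. The total $u$-weight of the second pair minus that of the first is $2u_e\ne0$. All four weights are even, so two of them differ by at least $2$.

Put the lower left corner of the block at $(0,0)$. The ladder $Q=\{5,\dots,13\}\times\{5,6\}$ consists of three such grids side by side. Joining them along the bottom row gives two self-avoiding paths in $Q$ from $q=(5,5)$ to $q'=(13,5)$ whose weights differ by at least $6$.

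Next we join $z,z'$ to distinct inner vertices $y,y'$ adjacent to the rim, by disjoint paths with at most one rim edge each. Call a corner together with its two rim neighbors a corner group. If $z,z'$ are not in the same group, each steps inward, a corner first moving to a rim neighbor. If they are in the same group, then by symmetry $z'=(1,0)$ and $z\in\{(0,0),(0,1)\}$. Lead $z'$ through $(2,0)$ to $(2,1)$, and lead $z$ through $(0,1)$ to $(1,1)$.

The inner vertices outside $Q$ form a rectangular frame at least four vertices thick, which is 2-connected. It stays so when $q$ and $q'$ are added, since each has two neighbors in it. By Menger's theorem, this graph contains two vertex-disjoint paths from $\{y,y'\}$ to $\{q,q'\}$. Completing them with either ladder path gives $\xi$ and $\xi'$.
\end{proof}

\end{document}
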